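\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\Ll}{\mathscr{L}_{h,\ell}}
\newcommand{\OO}{\mathscr{O}}

\title[Tunneling between radial magnetic wells]{A short proof of the tunneling formula\\ for radial magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

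\begin{abstract}
We consider the semiclassical magnetic Laplacian in the plane, for a positive field with two identical radial wells. Fournais, Morin and Raymond found the leading term of the gap between its two lowest eigenvalues. We give a short and self-contained proof of their formula, under a weaker condition on the distance between the wells. A partial Fourier transform turns the oscillatory interaction integral into a real one, whose asymptotics follows from dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For an electric double well, Helffer and Sjöstrand \cite{HS84,HS85} showed that the splitting of the lowest eigenvalues is given by a Wronskian of one-well groundstates, integrated over a hypersurface between the wells. In a magnetic field this integral oscillates, and it is exponentially smaller than its integrand. Weak fields were treated in \cite{HS87}. For radial electric wells in a constant field, Fefferman, Shapiro and Weinstein \cite{FSW22} obtained a lower bound, using that the groundstate equation is explicitly solvable outside the wells. The exponential rate was then found in \cite{HK22} (see also \cite{HKS23}), and the leading term in \cite{Morin}.

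Without electric potential, a first tunneling formula was proved in \cite{BHR22} for a Neumann problem. The case of two radial wells of the field itself, which is our subject, was settled by Fournais, Morin and Raymond \cite{FMR}. Their proof starts from earlier results on the one-well eigenvalues \cite{HK11}, on the WKB approximation of the groundstate \cite{GBNRVN21} and on exponential localization. After a reduction to an interaction matrix, they write the groundstate as a Kummer function and arrive at a triple integral with a complex phase. They estimate it by a parameter-dependent shift of contour and two successive applications of the Laplace method. A related approach is used for disc-shaped obstacles in \cite{FM24}. Non-radial wells are treated by microlocal methods in \cite{FGMR}, under an analyticity assumption which excludes the fields considered here.

The purpose of this article is to prove the theorem of \cite{FMR} without Kummer functions, complex critical points or Agmon estimates. The facts that we need about one well turn out to have brief direct proofs, which we include.

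\subsection{The tunneling formula}
Let $0<a<L/2$ and $0<b_0<b_1$. Let $b:[0,+\infty)\to[b_0,b_1]$ be a smooth function of $r^2$ such that
\[b(0)=b_0\,,\quad b''(0)>0\,,\quad b(r)>b_0\ \text{ for } r>0\,,\quad b(r)=b_1\ \text{ for } r\geq a\,.\]
We place one well at $x_\ell=(-L/2,0)$ and the other at $x_r=(L/2,0)$, by setting
\[B(x)=b(|x-x_\ell|)+b(|x-x_r|)-b_1\,.\]
The operator under study is $\Lh=(-ih\nabla-\mathbf A)^2$ on $L^2(\R^2)$, where $\nabla\times\mathbf A=B$. Its spectrum does not depend on the gauge, and $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ are its min-max values. We define
\[m=\int_0^a(b_1-b(r))\,r\,\dd r\,,\qquad N=\frac{8m}{b_1L^2}\in(0,1)\,,\qquad \delta_0=\frac{b_1-b_0}{2b_1}\,,\]
and we let $\Phi$ be the radial solution of $\Delta\Phi=b$ given by
\[\Phi(0)=0\,,\qquad \Phi'(r)=\frac1r\int_0^rb(s)\,s\,\dd s\,.\]

\begin{theorem}\label{thm.main}
Let $L\geq(2+\sqrt2)a$. For small $h$, $\lambda_1(h)$ and $\lambda_2(h)$ are eigenvalues, and there is $c>0$ such that
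\[\lambda_2(h)-\lambda_1(h)\underset{h\to0}{\sim}c\,h^{\frac12+\frac{b_0}{2b_1}}e^{-S/h}\,.\]
Here $S=2\Phi(L/2)+I$ and
\[I=\frac{b_1L^2}{4}\left(\frac{N-1}{2}+\sqrt{1-N}-N\ln\big(1+\sqrt{1-N}\big)\right)>0\,.\]
\end{theorem}

Let us comment on this statement.
\begin{enumerate}
\item It contains \cite[Theorem 1.1]{FMR}, where $L>(2+\sqrt6)a$ is assumed. Indeed, $m$ is the quantity $|M|$ of that paper, and
\[2\Phi(L/2)=\int_0^{L/2}\frac{1}{\pi r^2}\Big(\int_{D(x_\ell,r)}B(y)\,\dd y\Big)r\,\dd r\,.\]
\item With $R=\frac L2(1+\sqrt{1-N})$, the proof gives
\begin{equation}\label{eq.c}
c=\frac{2b_0}{\Gamma(\delta_0)}\,\frac{1+\sqrt{1-N}}{(1-N)^{1/4}}\Big(\frac{b_1L^2(1-N)}{2}\Big)^{\delta_0}\exp\Big(-\int_0^R\frac{b-b_0}{\Phi'}\,\dd r\Big)\,.
\end{equation}
\end{enumerate}

\subsection{Organization and strategy}
Section \ref{sec.2} deals with one well. A factorization of the radial operators gives the spectral gap, and a Wronskian identity gives the leading term of the groundstate $u$. In Section \ref{sec.3}, we separate even and odd functions and apply Temple's inequality \cite{Temple}, so that the splitting is expressed by an interaction term $w_h$. This term is the one of \cite{HS84,FMR}, and symmetry reductions of this kind are classical, see \cite{HS85,HKS23}.

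The new part of the argument is in Sections \ref{sec.4} and \ref{sec.5}. Take $b_1=1$. To the right of the left well the field is constant, and Landau's separation of variables applies. The Fourier transform of $u$ in $x_2$ is therefore a product
\[\hat u(x_1,\xi)=K(\xi)\,Y(x_1-\xi)\,,\]
where $Y$ is the decaying solution of the harmonic oscillator equation. It follows that $w_h$ is an explicit multiple of $\int K(\xi)K(-\xi)\,\dd\xi$. The point is that $K(\xi)$ can be read off on \emph{any} vertical line of this half-plane. We read it far from the symmetry axis, on lines where the Fourier integral has no exponential cancellation. The real asymptotics of $u$ is then enough.

The variable $\xi$ is a coordinate of the guiding center. Its relevance to tunneling is a central theme of \cite{FGMR}, where the same gauge and the same parity are used.

\begin{notation}
From now on $b_1=1$. This is no restriction, since replacing $(B,h)$ by $(B/b_1,h/b_1)$ divides $\Lh$ by $b_1^2$ and preserves $N$, $\delta_0$ and $S/h$. The parameter $h$ is always small enough, and $C$ denotes constants independent of $h$. Besides the spectral theorem and the min-max principle, we use three textbook facts (see \cite{CFKS,FH10}): the inequality $\|(-ih\nabla-\mathbf A)\varphi\|^2\geq h\int B|\varphi|^2$, the IMS localization formula, and the simplicity, positivity and rapid decay of the groundstate of a confining electric Schrödinger operator.
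\end{notation}

\section{The groundstate of a single well}\label{sec.2}
The function $\Phi$ satisfies
\begin{equation}\label{eq.Phi}
\Phi''+\frac{\Phi'}{r}=b\,,\qquad \frac{b_0r}{2}\leq\Phi'(r)\leq\frac r2\,,\qquad \Phi'(r)=\frac r2-\frac mr\ \text{ for } r\geq a\,.
\end{equation}
We introduce
\[p=\frac{b-b_0}{2\Phi'}\geq0\,,\qquad g(r)=\exp\Big(-\int_0^rp(s)\,\dd s\Big)\,,\qquad \kappa=p'(0)=\frac{b''(0)}{2b_0}>0\,.\]
The quotient $p/r$ is a smooth function of $r^2$, and $p=(1-b_0)r/(r^2-2m)$ for $r\geq a$. In particular $p$, $p'$ and $p/r$ are bounded.

In the gauge $\nabla^\perp\Phi(|x|)$, with $\nabla^\perp=(-\partial_2,\partial_1)$, the magnetic Laplacian with field $b(|x|)$ is the direct sum over the angular momenta $n\in\mathbb Z$ of the operators
\[H_n=-h^2r^{-1}\partial_rr\partial_r+\Big(\Phi'-\frac{nh}{r}\Big)^2\quad\text{on } L^2(\R_+,r\,\dd r)\,.\]
Let $\mu_h$ be the lowest eigenvalue of $H_0$ and $\phi>0$ an associated eigenfunction. Then $\phi(|x|)$ is the groundstate of $-h^2\Delta+\Phi'(|x|)^2$, and it belongs to the Schwartz class. The next two propositions are weak forms of results from \cite{HK11,GBNRVN21}.

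\begin{proposition}\label{prop.gap}
We have $b_0h\leq\mu_h\leq b_0h+2\kappa h^2+o(h^2)$. The eigenvalue $\mu_h$ is simple for $\bigoplus_nH_n$, and the rest of the spectrum lies in $[b_0h+\frac52\kappa h^2,+\infty)$.
\end{proposition}

\begin{proposition}\label{prop.phi}
Write $\phi=g_he^{-\Phi/h}$ and normalize $\phi$ by $g_h(a)=g(a)$. Then $g_h\to g$ locally uniformly on $(0,+\infty)$, we have $g_h+|g_h'|\leq C$ on $[a,+\infty)$, and
\[\int_{\R^2}\phi(|x|)^2\,\dd x\underset{h\to0}{\sim}\frac{2\pi h}{b_0}\,.\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop.gap}}
Since $\Phi'\geq b_0r/2$, $H_0$ is bounded below by the radial part of $-h^2\Delta+b_0^2|x|^2/4$. Thus $\mu_h\geq b_0h$, and the second eigenvalue of $H_0$ is at least $3b_0h$. For $n\leq-1$, we have $(\Phi'-nh/r)^2\geq\Phi'^2+b_0h$, so that $H_n\geq2b_0h$.

For $n\geq0$ and $\theta\in\R$, let $F=\Phi'-nh/r+\theta hp$. On $C_c^\infty(0,+\infty)$, which is a form core, we have $H_n=(h\partial_r+F)^*(h\partial_r+F)+V_{n,\theta}$, where
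\begin{align*}
V_{n,\theta}&=\Big(\Phi'-\frac{nh}{r}\Big)^2-F^2+h\Big(F'+\frac Fr\Big)\\
&=b_0h+(1-\theta)h(b-b_0)+h^2\Big(\theta p'+(2n+1)\theta\,\frac pr-\theta^2p^2\Big)\,.
\end{align*}
For $n\geq1$ we take $\theta=\frac34$, and we note that $V_{n,3/4}\geq V_{1,3/4}$. The coefficient of $h^2$ in $V_{1,3/4}$ is bounded and equals $3\kappa$ at $r=0$, so it exceeds $\frac52\kappa$ on some interval $[0,r_0]$. For $r\geq r_0$, the term $\frac h4(b-b_0)$ is bounded below by a positive multiple of $h$. Hence $H_n\geq b_0h+\frac52\kappa h^2$.

For $n=0$ we take $\theta=1$. The function $\psi=ge^{-\Phi/h}$ solves $h\psi'+F\psi=0$, and therefore
\begin{equation}\label{eq.psi}
H_0\psi=(b_0h+h^2q)\psi\,,\qquad q=p'+\frac pr-p^2\,,
\end{equation}
where $q$ is bounded and $q(0)=2\kappa$. Moreover,
\begin{equation}\label{eq.scale}
\psi(\sqrt h\,s)\leq e^{-b_0s^2/4}\,,\qquad \psi(\sqrt h\,s)\underset{h\to0}{\longrightarrow}e^{-b_0s^2/4}\,.
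\end{equation}
By dominated convergence, the Rayleigh quotient of $\psi$ is $b_0h+2\kappa h^2+o(h^2)$, which gives the upper bound on $\mu_h$. \qed

\subsection{Proof of Proposition \ref{prop.phi}}
We first observe that $\phi$ is non-increasing. As $\Phi''(0)>0$, $\Phi'\geq b_0r/2$ and $\mu_h\to0$, the function $\Phi'^2-\mu_h$ changes sign exactly once, from negative to positive. By the equation $h^2(r\phi')'=r(\Phi'^2-\mu_h)\phi$, the function $r\phi'$ first decreases and then increases. It vanishes at $0$ and at infinity, so $\phi'\leq0$.

Let $k=\phi/\psi=g_h/g$. From \eqref{eq.psi} and $\mu_h=b_0h+\OO(h^2)$ we get
\[\big(r(\phi'\psi-\phi\psi')\big)'=\Big(q+\frac{b_0h-\mu_h}{h^2}\Big)r\phi\psi=\OO(1)\,r\phi\psi\,.\]
We integrate over $(r,+\infty)$ and use $s\psi(s)\leq-\frac{2h}{b_0}\psi'(s)$ to find
\[r\phi(r)\psi(r)\frac{|k'(r)|}{k(r)}\leq C\phi(r)\int_r^{+\infty}s\psi(s)\,\dd s\leq Ch\,\phi(r)\psi(r)\,.\]
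Since $k(a)=1$, it follows that, for all $r>0$,
\begin{equation}\label{eq.k}
|(\ln k)'(r)|\leq\frac{Ch}{r}\,,\qquad |\ln k(r)|\leq Ch\,|\ln(r/a)|\,.
\end{equation}
This proves that $g_h\to g$. On $[a,+\infty)$ we have $p\geq(1-b_0)/r$, so $g_h'/g_h=(\ln k)'-p$ is negative and bounded, whence $g_h+|g_h'|\leq C$. Finally, \eqref{eq.k} gives $k(\sqrt h\,s)\to1$ and $k(\sqrt h\,s)^2\leq C(s+s^{-1})$. With \eqref{eq.scale} and dominated convergence, we obtain
\[\frac1h\int_{\R^2}\phi(|x|)^2\,\dd x\longrightarrow2\pi\int_0^{+\infty}e^{-b_0s^2/2}s\,\dd s=\frac{2\pi}{b_0}\,.\]
This completes the proof. \qed

\subsection{The left groundstate in the Landau gauge}
Let $B_\ell(x)=b(|x-x_\ell|)$ and $\Phi_\ell(x)=\Phi(|x-x_\ell|)$. We choose the gauges
\[\mathbf A=\Big(0,\int_0^{x_1}B(s,x_2)\,\dd s\Big)\,,\qquad \mathbf A_\ell=\Big(0,\int_0^{x_1}B_\ell(s,x_2)\,\dd s\Big)\,,\]
and we set $\Ll=(-ih\nabla-\mathbf A_\ell)^2$. Note that
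\begin{equation}\label{eq.gauges}
\mathbf A_\ell=\mathbf A\ \text{ for } x_1\leq\tfrac L2-a\,,\qquad \mathbf A_\ell=(0,x_1)\ \text{ for } x_1\geq a-\tfrac L2\,.
\end{equation}
The function
\begin{equation}\label{eq.sigma}
\sigma(x)=\int_0^{x_2}(A_{\ell,2}-\partial_1\Phi_\ell)(x_1,y)\,\dd y
\end{equation}
is odd in $x_2$, and $\Delta\Phi_\ell=B_\ell$ gives $\nabla\sigma=\mathbf A_\ell-\nabla^\perp\Phi_\ell$. Hence $\Ll$ is unitarily equivalent to $\bigoplus_nH_n$, and its groundstate is the Schwartz function
\[u(x)=e^{i\sigma(x)/h}\phi(|x-x_\ell|)\,.\]
By \eqref{eq.Phi}, we have $\Phi(\sqrt{r^2+x_2^2})\geq\Phi(r)+b_0x_2^2/4$ and $|\partial_1\sigma|\leq|x-x_\ell|/2$. Proposition~\ref{prop.phi} then shows that, for $x_1\geq a-L/2$,
\begin{equation}\label{eq.decay}
|u(x)|+\frac{h\,|\partial_1u(x)|}{|x-x_\ell|}\leq Ce^{-\Phi(x_1+L/2)/h}\,e^{-b_0x_2^2/(4h)}\,.
\end{equation}

\section{Reduction to the interaction term}\label{sec.3}
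Since $\mathbf A$ is odd, $\Lh$ commutes with the parity $J\varphi(x)=\varphi(-x)$. Fix $\rho\in(L/2,L-a)$ and a smooth real function $\chi(x_1)$ equal to $1$ for $x_1\leq\rho-L/2$ and to $0$ for $x_1\geq L/2-a$. We let
\[f=\chi u\,,\qquad w_h=\langle(\Lh-\mu_h)f,Jf\rangle\,,\qquad \varepsilon=e^{-\Phi(\rho)/h}\,.\]

\begin{proposition}\label{prop.reduction}
The numbers $\lambda_1(h)$ and $\lambda_2(h)$ are eigenvalues of $\Lh$, and
\[\lambda_2(h)-\lambda_1(h)=\frac{b_0}{\pi h}|w_h|(1+o(1))+\OO(h^{-2}\varepsilon^2)\,.\]
\end{proposition}

\subsection{A lower bound on the third level}

\begin{lemma}\label{lem.third}
We have $\lambda_3(h)\geq\mu_h+\kappa h^2/4$.
\end{lemma}

\begin{proof}
Let $Q(\varphi)=\|(-ih\nabla-\mathbf A)\varphi\|^2-b_0h\|\varphi\|^2$, so that $Q(\varphi)\geq h\int(B-b_0)|\varphi|^2$. Take smooth real functions of $x_1$ with $\chi_\ell^2+\chi_r^2=1$, such that $\chi_\ell=0$ for $x_1\geq L/2-a$ and $\chi_r=0$ for $x_1\leq a-L/2$. Their derivatives are supported where $B=1$. The error in the IMS formula is thus controlled by $Q$ itself:
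\[Q(\chi_\ell\varphi)+Q(\chi_r\varphi)=Q(\varphi)+h^2\int(\chi_\ell'^2+\chi_r'^2)|\varphi|^2\,\dd x\leq(1+Ch)Q(\varphi)\,.\]
If $\varphi$ is orthogonal to $\chi_\ell u$ and $\chi_rJu$, then $\chi_\ell\varphi$ and $J(\chi_r\varphi)$ are orthogonal to $u$ and supported where $\mathbf A=\mathbf A_\ell$. By Proposition \ref{prop.gap}, the left-hand side is then at least $\frac52\kappa h^2\|\varphi\|^2$. The min-max principle gives $\lambda_3(h)\geq b_0h+\frac52\kappa h^2(1+Ch)^{-1}$, and we conclude with the upper bound on $\mu_h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.reduction}}
By \eqref{eq.gauges},
\begin{equation}\label{eq.residual}
(\Lh-\mu_h)f=-h^2(\chi''u+2\chi'\partial_1u)\,.
\end{equation}
From \eqref{eq.decay} we deduce that $\|(\Lh-\mu_h)f\|\leq Ch\varepsilon$ and $|\langle(\Lh-\mu_h)f,f\rangle|\leq Ch\varepsilon^2$, and also that $u$ is exponentially small in $L^2(\{x_1>0\})$. With Proposition \ref{prop.phi}, the functions $f_\pm=f\pm Jf$ therefore satisfy
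\begin{gather*}
\|f_\pm\|^2\sim\frac{4\pi h}{b_0}\,,\qquad \|(\Lh-\mu_h)f_\pm\|\leq C\varepsilon\|f_\pm\|\,,\\
\langle(\Lh-\mu_h)f_\pm,f_\pm\rangle=\pm2w_h+\OO(h\varepsilon^2)\,.
\end{gather*}
So the restriction of $\Lh$ to $\ker(J\mp1)$ has a point $\lambda_\pm=\mu_h+\OO(\varepsilon)$ in its spectrum. By Lemma \ref{lem.third}, $\lambda_+$ and $\lambda_-$ are the two lowest eigenvalues of $\Lh$, and on $\ker(J\mp1)$ the spectrum of $\Lh-\lambda_\pm$ is contained in $\{0\}\cup[\kappa h^2/8,+\infty)$. This yields Temple's inequality, in the form
\[0\leq\langle(\Lh-\lambda_\pm)f_\pm,f_\pm\rangle\leq\frac{8}{\kappa h^2}\|(\Lh-\lambda_\pm)f_\pm\|^2\leq Ch^{-2}\varepsilon^2\|f_\pm\|^2\,.\]
Hence $\lambda_\pm=\mu_h\pm2w_h\|f_\pm\|^{-2}+\OO(h^{-2}\varepsilon^2)$, and it remains to subtract. \qed

\section{The interaction term in Fourier variables}\label{sec.4}
Define $\delta$ by $\mu_h=(1-2\delta)h$. By Proposition \ref{prop.gap}, $\delta=\delta_0+\OO(h)$, and so $\delta\in(0,\frac12)$. We consider the partial Fourier transform
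\[\hat u(x_1,\xi)=\int_\R e^{-ix_2\xi/h}u(x_1,x_2)\,\dd x_2\,,\]
which is real because $u(x_1,-x_2)=\overline{u(x_1,x_2)}$, and the positive function
\[Y(z)=\frac{e^{-z^2/(2h)}}{\Gamma(\delta)}\int_0^{+\infty}s^{\delta-1}e^{-zs-hs^2/4}\,\dd s\,,\qquad z\in\R\,.\]

\begin{proposition}\label{prop.fourier}
There is a real function $K$, depending on $h$, such that
\begin{equation}\label{eq.product}
\hat u(x_1,\xi)=K(\xi)\,Y(x_1-\xi)\qquad\text{for } x_1\geq a-\tfrac L2\,,\ \xi\in\R\,.
\end{equation}
Moreover,
\begin{equation}\label{eq.w}
w_h=-\frac{2^\delta h^{\frac12-\delta}}{\sqrt\pi\,\Gamma(\delta)}\int_\R K(\xi)K(-\xi)\,\dd\xi\,.
\end{equation}
\end{proposition}

\subsection{The function $Y$}
Up to scaling, $Y$ is Weber's parabolic cylinder function. We need three of its properties. First, integrating $\partial_s(s^\delta e^{-zs-hs^2/4})$ over $(0,+\infty)$ gives
\begin{equation}\label{eq.weber}
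-h^2Y''+z^2Y=\mu_hY\,.
\end{equation}
Second, the substitution $s\mapsto s/z$ and the bound $1-t\leq e^{-t}\leq1$ for $t\geq0$ give
\begin{equation}\label{eq.Y}
Y(z)=z^{-\delta}e^{-z^2/(2h)}\big(1+\OO(h/z^2)\big)\,,\qquad\text{uniformly for } z>0\,.
\end{equation}
Third, by the duplication formula for $\Gamma$,
\begin{equation}\label{eq.Y0}
Y(0)Y'(0)=-\frac{\Gamma(\frac\delta2)\Gamma(\frac{\delta+1}{2})}{4\Gamma(\delta)^2}\Big(\frac4h\Big)^{\delta+\frac12}=-\frac{2^\delta\sqrt\pi}{\Gamma(\delta)}\,h^{-\delta-\frac12}\,.
\end{equation}

\subsection{Proof of Proposition \ref{prop.fourier}}
For $x_1\geq a-L/2$, the equation $\Ll u=\mu_hu$ becomes, thanks to \eqref{eq.gauges},
\[-h^2\partial_1^2\hat u+(x_1-\xi)^2\hat u=\mu_h\hat u\,,\]
and $\hat u\to0$ as $x_1\to+\infty$. The solutions of \eqref{eq.weber} tending to $0$ at $+\infty$ form a space of dimension one, which proves \eqref{eq.product}.

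Let $v=Ju$. On the support of $\chi'$ we have $Jf=v$. By \eqref{eq.residual} and an integration by parts in $x_1$,
\[w_h=-h^2\int_{\R^2}\chi'(x_1)\big(\partial_1u\,\overline v-u\,\partial_1\overline v\big)\,\dd x\,.\]
On this support $|x_1|\leq L/2-a$, so that $\hat v(x_1,\xi)=\hat u(-x_1,-\xi)=K(-\xi)Y(\xi-x_1)$. The Wronskian of the two solutions $Y(z)$ and $Y(-z)$ of \eqref{eq.weber} is constant, and thus
\[\partial_1\hat u\,\hat v-\hat u\,\partial_1\hat v=2Y(0)Y'(0)\,K(\xi)K(-\xi)\,.\]
Parseval's formula in $x_2$ and $\int\chi'=-1$ give $w_h=\frac h\pi Y(0)Y'(0)\int K(\xi)K(-\xi)\,\dd\xi$. With \eqref{eq.Y0}, this is \eqref{eq.w}. \qed

\section{Asymptotics of the interaction integral}\label{sec.5}
We let
\[d=\frac L2\sqrt{1-N}\,,\qquad R=\frac L2+d\,,\qquad \omega=\frac dR\,.\]
Since $R(R-2d)=L^2/4-d^2=2m$, we deduce from \eqref{eq.Phi} that
\begin{equation}\label{eq.R}
\Phi'(R)=d\,,\qquad 1-\Phi''(R)=\frac{\Phi'(R)}{R}=\omega\,,\qquad \frac{2m}{R^2}=1-2\omega\,.
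\end{equation}
The first identity says that $\partial_2\sigma(d,0)=0$. In other words, $u$ does not oscillate at the point of the line $x_1=d$ where its modulus is largest. This line may meet the right well, which is harmless because $u$ is a one-well state.

Theorem \ref{thm.main} will follow from the next two statements.

\begin{proposition}\label{prop.integral}
We have
\[\int_\R K(\xi)K(-\xi)\,\dd\xi\underset{h\to0}{\sim}\frac{2\pi^{3/2}}{\omega}(1-N)^{1/4}g(R)^2d^{2\delta_0}\,h^{3/2}e^{-(2\Phi(R)-d^2)/h}\,.\]
\end{proposition}

\begin{lemma}\label{lem.action}
We have $S=2\Phi(R)-d^2$ and $I>0$. If $L\geq(2+\sqrt2)a$, then $S<2\Phi(L-a)$.
\end{lemma}

This expression of $S$ is equivalent to one used in \cite[Section 5]{FMR} to compare $S$ with the remainders.

\subsection{The Fourier transform near the line $x_1=d$}
For $x_1\geq d$, we set
\[U(x_1,\xi)=h^{-1/2}e^{\Phi(x_1+L/2)/h}\,\hat u(x_1,\xi)\,.\]

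\begin{lemma}\label{lem.U}
We have $|U(x_1,\xi)|\leq C$ for all $x_1\geq d$ and $\xi\in\R$. For fixed $s\geq0$ and $t\in\R$,
\[U(d+\sqrt h\,s,\sqrt h\,t)\underset{h\to0}{\longrightarrow}g(R)\sqrt{\frac{2\pi}{\omega}}\,e^{-(\omega s-t)^2/(2\omega)}\,.\]
\end{lemma}

\begin{proof}
With $r=x_1+L/2$ and $x_2=\sqrt h\,y$, we can write
\[U(x_1,\xi)=\int_\R g_h\big(\sqrt{r^2+hy^2}\big)\,e^{-(\Phi(\sqrt{r^2+hy^2})-\Phi(r))/h}\,e^{i(\sigma(x_1,\sqrt hy)-\sqrt hy\xi)/h}\,\dd y\,.\]
By \eqref{eq.decay}, the integrand is bounded by $Ce^{-b_0y^2/4}$, which proves the first claim. Now take $x_1=d+\sqrt h\,s$ and $\xi=\sqrt h\,t$, and fix $y$. The first factor tends to $g(R)$ by Proposition \ref{prop.phi}, and the second to $e^{-\omega y^2/2}$ by \eqref{eq.R}. For the third, \eqref{eq.sigma} and \eqref{eq.R} give
\[\sigma(x_1,x_2)=(x_1-\Phi'(r))x_2+\OO(|x_2|^3)\,,\qquad x_1-\Phi'(r)=\omega\sqrt h\,s+\OO(h)\,,\]
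so that it tends to $e^{i(\omega s-t)y}$. We conclude by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop.integral}}
The integrand is even, so we consider $\xi\geq0$. We use \eqref{eq.product} on the line $x_1=d+2\xi$ for $K(\xi)$, and on the line $x_1=d$ for $K(-\xi)$. With \eqref{eq.Y}, we find, uniformly in $\xi\geq0$,
\begin{align*}
K(\xi)K(-\xi)&=\frac{\hat u(d+2\xi,\xi)\,\hat u(d,-\xi)}{Y(d+\xi)^2}\\
&=(1+\OO(h))\,h\,e^{-(2\Phi(R)-d^2)/h}\,(d+\xi)^{2\delta}\,U(d+2\xi,\xi)\,U(d,-\xi)\,e^{-E(\xi)/h}\,,
\end{align*}
where, by \eqref{eq.Phi} and $R-2d=2m/R$,
\[E(\xi)=\Phi(R+2\xi)-\Phi(R)-2d\xi-\xi^2=m\Big(\frac{2\xi}{R}-\ln\Big(1+\frac{2\xi}{R}\Big)\Big)\,.\]
We substitute $\xi=\sqrt h\,t$. The quantity
\[\frac{E(\sqrt h\,t)}{h}=\int_0^t\frac{4m\tau}{R(R+2\sqrt h\,\tau)}\,\dd\tau\]
is at least $E(t)$ for $h\leq1$, and it tends to $2mt^2/R^2=(1-2\omega)t^2$. By Lemma~\ref{lem.U}, the product $(d+\xi)^{2\delta}U(d+2\xi,\xi)U(d,-\xi)e^{-E(\xi)/h}$ is therefore bounded by $C(1+t)e^{-E(t)}$, which is integrable since $m>0$. It converges pointwise to $d^{2\delta_0}g(R)^2\frac{2\pi}{\omega}e^{-\Lambda t^2}$, with
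\[\Lambda=\frac{(2\omega-1)^2}{2\omega}+\frac{1}{2\omega}+1-2\omega=\frac1\omega-1=\frac{1}{\sqrt{1-N}}\,.\]
The proposition follows from dominated convergence and $2\int_0^{+\infty}e^{-\Lambda t^2}\dd t=\sqrt\pi\,(1-N)^{1/4}$. \qed

\subsection{Proof of Lemma \ref{lem.action}}
By \eqref{eq.Phi} and $2m=NL^2/4$,
\[2\Phi(R)-2\Phi(L/2)-d^2=\frac{Ld}{2}-\frac{d^2}{2}-2m\ln\frac{2R}{L}=I\,,\]
that is, $S=2\Phi(R)-d^2$. The same identity reads
\[I=\int_0^d\big(2\Phi'(L/2+s)-2s\big)\,\dd s=\int_0^d\frac{d^2-s^2}{L/2+s}\,\dd s>0\,.\]
The condition $L\geq(2+\sqrt2)a$ means that $(L-a)^2\geq L^2/2$. As $d\neq L/2$, it implies $R^2<L^2/2+2d^2\leq(L-a)^2+2d^2$. Using $0\leq\Phi'\leq r/2$, we get
\[2\Phi(R)-2\Phi(L-a)\leq\tfrac12\max\big(R^2-(L-a)^2,0\big)<d^2\,,\]
which is the last claim. \qed

\subsection{End of the proof of Theorem \ref{thm.main}}
By Lemma \ref{lem.action}, we can choose $\rho\in(L/2,L-a)$ with $2\Phi(\rho)>S$. Since $\delta=\delta_0+\OO(h)$, we have $h^{-\delta}\sim h^{-\delta_0}$, and Propositions \ref{prop.fourier} and \ref{prop.integral} give
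\[\frac{b_0}{\pi h}|w_h|\underset{h\to0}{\sim}\frac{2b_0(1-N)^{1/4}}{\omega\,\Gamma(\delta_0)}\,g(R)^2(2d^2)^{\delta_0}\,h^{1-\delta_0}e^{-S/h}\,.\]
The remainder $\OO(h^{-2}e^{-2\Phi(\rho)/h})$ in Proposition \ref{prop.reduction} is negligible in comparison. As $1-\delta_0=\frac12+\frac{b_0}{2}$, this proves the theorem, with the constant \eqref{eq.c}. \qed

\begin{remark}
The constant \eqref{eq.c} is $b_0\,g(L/2)^2(1+\sqrt{1-N})$ times the closed form displayed at the start of Section 5 in the arXiv version of \cite{FMR}. Both factors are present in the computation made there. The first, $b_0\,g(L/2)^2$, is $2\pi$ times the squared WKB amplitude at the midpoint. The second comes out of the integral defining the constant called $c_0$. The statement of \cite[Theorem 1.1]{FMR} is not affected.
\end{remark}

\end{document}
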